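\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Conjecture}[Theorem]{Conjecture}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\def\CF{{\mathcal F}}
\def\CE{{\mathcal E}}
\def\CN{{\mathcal N}}
\def\F{{\mathbb F}}
\def\Aut{\mathrm{Aut}}
\def\Out{\mathrm{Out}}
\def\Inn{\mathrm{Inn}}
\def\Irr{\mathrm{Irr}}
\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\cl{\mathrm{cl}}
\newcommand{\m}{\mathbf m}
\newcommand{\w}{\mathbf w}
\newcommand{\kk}{\mathbf k}

\title[Weight conjectures and the Malle--Navarro inequalities]{Twisted weights for Parker--Semeraro systems and counterexamples to the Malle--Navarro inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

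\begin{abstract}
We show that all nine Kessar--Linckelmann--Lynd--Semeraro weight conjectures hold for the Parker--Semeraro fusion systems, with an arbitrary compatible family. We also decide three of the nine in general. The two alternating sum conjectures hold for every saturated fusion system, whereas the conjecture modelled on the Malle--Navarro inequalities is false at every prime. The counterexamples come from solvable groups, and they disprove both of the inequalities conjectured by Malle and Navarro for blocks of finite groups.
\end{abstract}

\maketitle

\section{Introduction}

Fix a prime $p$, a saturated fusion system $\CF$ on a finite $p$-group $S$, and an $\CF$-compatible family $\alpha$. Kessar, Linckelmann, Lynd and Semeraro \cite{KLLS} attach to these data integers $\w(\CF,\alpha)$, $\kk(\CF,\alpha)$, $\m(\CF,\alpha)$ and $\m(\CF,\alpha,d)$, which we recall in Section~2, and make nine conjectures about them. We write $k(G)$ for the number of conjugacy classes of a finite group $G$, and $G'$ for its derived subgroup.

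\begin{Conjecture}[Kessar--Linckelmann--Lynd--Semeraro]\label{conj}
Let $|S|=p^a>1$.
\begin{enumerate}[\rm(i)]
\item $\m(\CF,\alpha)\le p^a$.
\item $\w(\CF,\alpha)\le p^s$, where $s$ is the sectional rank of $S$.
\item $\m(\CF,\alpha,d)\ge0$ for every $d$.
\item If $S'\neq1$, then $\m(\CF,\alpha,d)\ne0$ for some $d\ne a$.
\item If $S'\ne1$ and $p^r$ is the least degree of a non-linear irreducible character of $S$, then $r$ is the least positive integer with $\m(\CF,\alpha,a-r)\ne0$.
\item $\m(\CF,\alpha)\le\w(\CF,\alpha)\,k(S)$ and $\m(\CF,\alpha)\le\m(\CF,\alpha,a)\,k(S')$.
\item $\kk(\CF,\alpha)=\m(\CF,\alpha)$.
\item $\kk(\CF,\alpha)=\sum_\sigma(-1)^{|\sigma|}\,\kk(N_\CF(\sigma),\alpha(\sigma))$.
\item $\m(\CF,\alpha,d)=\sum_\sigma(-1)^{|\sigma|}\,\m(N_\CF(\sigma),\alpha(\sigma),d)$ for every $d$.
\end{enumerate}
Here $\sigma$ runs over fully normalised representatives of the $\CF$-classes of non-empty normal chains of non-trivial subgroups of $S$.
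\end{Conjecture}

In order, these are Conjectures 2.1, 2.2, 2.5, 2.8, 2.9, 2.10, 2.3, 2.11 and 2.12 of \cite{KLLS}. In that paper, (i) and (vi) have $\kk(\CF,\alpha)$ on the left in place of $\m(\CF,\alpha)$. We call this their \emph{$\kk$-form}.

Parts of the conjecture are known for the Benson--Solomon systems \cite{LS,Se} and for systems on extraspecial groups of order $p^3$ \cite{KLLSa}. Our starting point is the work of Kessar, Semeraro, Serwene and Tuvay \cite{KSST} on the \emph{Parker--Semeraro systems}. These are the systems with $O_p(\CF)=1$ on a Sylow $p$-subgroup of $G_2(p)$, $p$ odd, classified in \cite{PS}. The main theorem of \cite{KSST} gives (i)--(vi) for them when $\alpha=0$, and the case of general $\alpha$ is left open there. We remove the restriction on $\alpha$ and add the other three statements.

\begin{Theorem}\label{thm:PS}
Let $p\ge3$, let $S$ be a Sylow $p$-subgroup of $G_2(p)$, and let $\CF$ be a saturated fusion system on $S$ with $O_p(\CF)=1$. Then all nine parts of Conjecture~\ref{conj} hold for every $\CF$-compatible family $\alpha$.
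\end{Theorem}

For the last two parts no hypothesis is needed.

\begin{Theorem}\label{thm:chains}
Parts {\rm(viii)} and {\rm(ix)} of Conjecture~\ref{conj} hold for every saturated fusion system on a non-trivial finite $p$-group and every compatible family.
\end{Theorem}

The conjecture as a whole, however, is false.

\begin{Theorem}\label{thm:false}
For every prime $p$ and every real number $C$ there is a saturated fusion system $\CF$ on a $p$-group $S$, of order $p^a$ say, such that
\[
\m(\CF,0)=\kk(\CF,0)>C\cdot\max\{\w(\CF,0)\,k(S),\ \m(\CF,0,a)\,k(S')\}.
\]
In particular, both inequalities of Conjecture~\ref{conj}{\rm(vi)} fail, in either form.
\end{Theorem}

Part (vi) is the local version of a conjecture of Malle and Navarro \cite{MN}. Let $B$ be a $p$-block with defect group $D$, and let $k(B)$, $k_0(B)$ and $\ell(B)$ be its numbers of irreducible ordinary, height zero and Brauer characters. Their conjecture is that
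\[
k(B)\le\ell(B)\,k(D)\qquad\text{and}\qquad k(B)\le k_0(B)\,k(D').
\]
They proved it for normal defect groups. Further evidence was given by Malle \cite{Ma} for quasi-simple groups and by Brenner \cite{Br} for linear and unitary groups. We deduce Theorem~\ref{thm:false} from the following result, which disproves both inequalities.

\begin{Theorem}\label{thm:MN}
For every prime $p$ there is a sequence of finite solvable groups $G_i$, each with a single $p$-block $B_i$, of defect group $D_i$ say, such that $k_0(B_i)$ is independent of $i$ and
\[
\frac{k(B_i)}{\ell(B_i)\,k(D_i)}\longrightarrow\infty,\qquad
\frac{k(B_i)}{k(D_i')}\longrightarrow\infty .
\]
\end{Theorem}

Thus $k(B)/k(D')$ is not bounded by any function of $p$ and $k_0(B)$.

We do not decide parts (i)--(v) for arbitrary fusion systems. Part (vii) follows in general from the blockwise Alperin weight conjecture by \cite[Corollary~1.3]{KLLS}. A proof of the latter has been announced in \cite{OA}, but we do not rely on it.

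Section~2 collects lemmas on weight sums. The solvable groups are constructed in Section~3. In Section~4 we find where a compatible family on a Parker--Semeraro system can be non-zero, and compare the twisted counts with the untwisted ones. The four theorems are proved in Section~5.

\section{Background on fusion systems}

We use the terminology of \cite{AKO}. Let $\Bbbk$ be an algebraically closed field of characteristic $p$, let $H$ be a finite group, and let $\alpha\in H^2(H,\Bbbk^\times)$. For $K\le H$, let $\ell_\alpha(K)$ and $z_\alpha(K)$ be the numbers of simple and of projective simple modules for the twisted group algebra $\Bbbk_\alpha K$. Put $\ell(K)=\ell_0(K)$. Since $\ell_\alpha(K)$ is the number of $p$-regular classes of $K$ which are $\alpha$-regular, we have
\begin{equation}\label{eq:mono}
1\le\ell_\alpha(K)\le\ell(K).
\end{equation}

A chain of subgroups is \emph{normal} if each term is normal in the largest one. Its length is one less than its number of terms. Let $\CN(H)$ be the set of normal chains of $p$-subgroups of $H$ which begin with $1$. Denoting stabilisers by subscripts, we define, for a finite $H$-set $X$,
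\[
\Omega_\alpha(H,X)=\sum_{\tau\in\CN(H)/H}(-1)^{|\tau|}\sum_{x\in X/H_\tau}z_\alpha(H_{\tau,x}),
\qquad
L_\alpha(H,X)=\sum_{x\in X/H}\ell_\alpha(H_x).
\]
The two numbers agree if $H$ is a $p'$-group.

An $\CF$-compatible family \cite[Definition~4.1]{KLLS} consists of a class $\alpha_P\in H^2(\Out_\CF(P),\Bbbk^\times)$ for each $\CF$-centric subgroup $P$. These classes are required to correspond under $\CF$-isomorphisms and, when $P\le P_1$, the classes $\alpha_P$ and $\alpha_{P_1}$ must have the same pull-back to the stabiliser of $P$ in $\Aut_\CF(P_1)$. Let $\Irr^d(P)$ be the set of $\mu\in\Irr(P)$ with $|P|/\mu(1)=p^d$, and let $P^{\cl}$ be the set of conjugacy classes of $P$. With $P$ running over the $\CF$-classes of centric subgroups, set
\begin{gather*}
\w(\CF,\alpha)=\sum_Pz_\alpha(\Out_\CF(P)),\qquad
\w_P(\CF,\alpha,d)=\Omega_\alpha(\Out_\CF(P),\Irr^d(P)),\\
\m(\CF,\alpha,d)=\sum_P\w_P(\CF,\alpha,d),\qquad
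\m(\CF,\alpha)=\sum_{d\ge0}\m(\CF,\alpha,d).
\end{gather*}
The family $\alpha$ induces families $\alpha(x)$ on centralisers $C_\CF(x)$ and $\alpha(\sigma)$ on normalisers $N_\CF(\sigma)$. At a centric subgroup $P$ containing $x$, respectively the terms of $\sigma$, they are given by restricting $\alpha_P$. One sets $\kk(\CF,\alpha)=\sum_x\w(C_\CF(x),\alpha(x))$, where $x$ runs over fully centralised representatives of the $\CF$-classes of elements of $S$. By \cite[Theorem~1.1]{KLLS},
\begin{equation}\label{eq:k}
\kk(\CF,\alpha)=\sum_P\Omega_\alpha(\Out_\CF(P),P^{\cl}).
\end{equation}

Only centric-radical subgroups contribute to the sums over $P$. For $\w(\CF,\alpha)$ this is clear, and for the others it follows from a standard cancellation.

\begin{Lemma}\label{lem:rad}
If $O_p(H)\ne1$, then $\Omega_\alpha(H,X)=0$.
\end{Lemma}

\begin{proof}
The inner sum depends only on the conjugacy class of $H_\tau$. By \cite[Proposition~3.3]{KR} we may therefore sum over all chains $1=U_0<\dots<U_m$ of $p$-subgroups, normal or not. Put $O=O_p(H)$ and let $i$ be maximal with $O\not\le U_i$. Delete $U_iO$ from the chain if it is present, and insert it otherwise. This is an $H$-equivariant involution which changes the parity of the length.
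\end{proof}

\begin{Lemma}\label{lem:cyclic}
Suppose that a Sylow $p$-subgroup $U$ of $H$ has order $p$, and let $J=N_H(U)$. Then
\[
z_\alpha(H)=\ell_\alpha(H)-\ell_\alpha(J),\qquad
\Omega_\alpha(H,X)=L_\alpha(H,X)-L_\alpha(J,X).
\]
If $\alpha|_J=0$, then $z_\alpha(H)\le z_0(H)$ and $\Omega_\alpha(H,X)\le\Omega_0(H,X)$.
\end{Lemma}

\begin{proof}
Realise $\alpha$ by a central $p'$-extension of $H$ and a linear character of its kernel. A block of defect one has as many simple modules as its Brauer correspondent, and the two blocks lie over the same character of the kernel. This gives the first formula.

By Sylow's theorem, the $H$-orbits on $X$ with stabiliser of order divisible by $p$ correspond to the $J$-orbits on the fixed point set $X^U$. Put $e=\sum_{x\in X^U/J}\ell_\alpha(J_x)$ and apply the first formula to point stabilisers. The chain $(1)$ then contributes $L_\alpha(H,X)-e$ to $\Omega_\alpha(H,X)$, and the chain $(1<U)$ contributes $e-L_\alpha(J,X)$. This gives the second formula. The inequalities follow from \eqref{eq:mono}.
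\end{proof}

The next lemma lets us avoid the weight conjecture in the cases of \cite[Theorem~1.2]{KLLS} that we need.

\begin{Lemma}\label{lem:dual}
Let $P$ be a finite $p$-group and let $H\le\Out(P)$ with $|H|_p\le p$. Then $\Omega_\alpha(H,\Irr(P))=\Omega_\alpha(H,P^{\cl})$.
\end{Lemma}

\begin{proof}
By Lemma~\ref{lem:cyclic} it is enough to show that $L_\alpha(K,\Irr(P))=L_\alpha(K,P^{\cl})$ for all $K\le H$. For $s\in K$ $p$-regular and $g\in C_K(s)$, the commutator of the corresponding basis elements of $\Bbbk_\alpha K$ is a root of unity. Let $\beta(s,g)$ be its Brauer lift to $\mathbb C$. Then $\beta(s,-)$ is a linear character of $C_K(s)$, and it is trivial exactly when $s$ is $\alpha$-regular. Hence $\ell_\alpha(K)=|K|^{-1}\sum_{s,g}\beta(s,g)$. Applying this to point stabilisers gives
\[
L_\alpha(K,X)=\frac1{|K|}\sum_{s,g}\beta(s,g)\,|X^{\langle s,g\rangle}|.
\]
So it suffices to show that an abelian subgroup $A\le H$ fixes equally many irreducible characters and classes of $P$.

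Write $A=A_0\times\langle u\rangle$, with $A_0$ a $p'$-group and $u$ a $p$-element. By the Schur--Zassenhaus theorem and the Frattini argument, $A_0$ lifts to a $p'$-subgroup $B$ of $\Aut(P)$, and $u$ lifts to an automorphism $\hat u$ normalising $B$. The Glauberman correspondence identifies the $B$-stable irreducible characters of $P$ with $\Irr(C_P(B))$. Intersection with $C_P(B)$ identifies the $B$-stable classes of $P$ with the classes of $C_P(B)$; see \cite[Chapter~13]{Is}. Both bijections commute with $\hat u$. Now apply Brauer's permutation lemma to $\hat u$ acting on $C_P(B)$.
\end{proof}

\begin{Lemma}\label{lem:link}
Let $P\trianglelefteq S$ be $\CF$-centric, let $E_P$ be the stabiliser of $P$ in $\Out_\CF(S)$, and let $J=N_{\Out_\CF(P)}(\Out_S(P))$. For any compatible family $\alpha$, we have $\alpha_S|_{E_P}=0$ if and only if $\alpha_P|_J=0$.
\end{Lemma}

\begin{proof}
The stabiliser $A$ of $P$ in $\Aut_\CF(S)$ maps onto $E_P$ and, by the extension axiom, onto $J$. Both kernels are $p$-groups, since $P$ is centric. As $\Bbbk^\times$ is uniquely $p$-divisible, both inflation maps to $H^2(A,\Bbbk^\times)$ are isomorphisms. By compatibility the two classes have the same inflation.
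\end{proof}

\section{Class numbers of some solvable groups}

Let $k_0(G)$ be the number of irreducible characters of $G$ of degree prime to $p$. We use the inequalities of Gallagher \cite{Ga}: if $H\le G$, then
\begin{equation}\label{eq:gal}
k(H)/|G:H|\le k(G)\le|G:H|\,k(H).
\end{equation}

Our aim is a group $G$, with Sylow $p$-subgroup $P$, for which $k(G)/k(P)>\ell(G)$. Extending a group by a $p$-group can lower $\ell$ by fusing $p$-regular classes. The first lemma shows that this can be done while changing the ratio of class numbers as little as we please.

\begin{Lemma}\label{lem:module}
Let $N$ be a normal subgroup of $p$-power index in a finite group $X$, and let $P$ be a Sylow $p$-subgroup of $X$. Let $V=\F_p[X/N]$, regarded as an $X$-module. Then $\ell(V^j\rtimes X)=\ell(X)$ for all $j$, and
\[
\lim_{j\to\infty}\frac{k(V^j\rtimes X)}{k(V^j\rtimes P)}=\frac{k(N)}{k(P\cap N)}.
\]
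\end{Lemma}

\begin{proof}
The first claim holds because $V^j$ is a normal $p$-subgroup. Every $\lambda\in\Irr(V^j)$ extends to its inertia group, so Clifford theory gives
\[
k(V^j\rtimes X)=\sum_{\lambda\in\Irr(V^j)}\frac{k(X_\lambda)}{|X:X_\lambda|}.
\]
A non-identity element of $X/N$ fixes at most a proportion $p^{-j}$ of the characters $\lambda$. Hence $X_\lambda=N$ for all but a proportion at most $|X:N|p^{-j}$ of them. Every summand is at most $|X|$, so
\[
k(V^j\rtimes X)/|V|^j\longrightarrow k(N)/|X:N|.
\]
Since $P/(P\cap N)\cong X/N$, the same argument shows that $k(V^j\rtimes P)/|V|^j$ tends to $k(P\cap N)/|X:N|$.
\end{proof}

For odd $p$ we need a $p$-group with an involutory automorphism fixing almost all of its irreducible characters. We use a central extension of a Sylow $p$-subgroup of $\mathrm{Sp}_4(q)$.

\begin{Lemma}\label{lem:involution}
Let $q$ be a power of an odd prime $p$. There is a finite $p$-group $P$ with an automorphism $\theta$ of order $2$ such that
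\[
\frac{k(P\rtimes\langle\theta\rangle)}{k(P)}>\frac{2q}{q+p+1}.
\]
\end{Lemma}

\begin{proof}
Let $\Lambda$ be the exterior square of $\F_q$ as a vector space over $\F_p$. Make $M=\F_q\times\F_q\times\F_q\times\Lambda$ into a group by the rule
\[
(t,b,z,w)(t',b',z',w')=(t+t',\ b+b',\ z+z'+tb'-t'b,\ w+w'+t\wedge t').
\]
The commutator of these two elements is $(0,0,2(tb'-t'b),2\,t\wedge t')$. Let $A$ be a copy of $(\F_q,+)$. The formulas
\[
a:(t,b,z,w)\mapsto(t,b+at,z,w),\qquad
\theta:(t,b,z,w)\mapsto(-t,-b,z,w)
\]
define commuting actions of $A$ and $\langle\theta\rangle$ on $M$ by automorphisms. Put $P=M\rtimes A$, and let $\theta$ act trivially on $A$. We give an element of $P$ the coordinates $t,b,z,w,a$.

Let $Z$ be the central subgroup defined by $t=b=a=0$. Let $Y$ be the kernel of the homomorphism $t:P\to\F_q$. Then $Y$ is abelian, $|Y|=q^2|Z|$ and $|P|=q^3|Z|$.

Suppose that $g\in Y$ commutes with $h\in P\setminus Y$, and use primes for the coordinates of $h$, so that $t'\ne0$. Calculating modulo $Z$ gives $at'=0$, whence $a=0$. Now $g$ lies in $M$ and centralises $A$, so it commutes with the $M$-component of $h$. This gives $2bt'=0$, whence $g\in Z$. It follows that $C_P(g)=Y$ for $g\in Y\setminus Z$, and that $C_Y(h)=Z$ for $h\in P\setminus Y$.

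Next, $A$ does not affect the coordinates $t$ and $w$, so any two commuting elements of $P$ satisfy $t\wedge t'=0$. For $h\in P\setminus Y$, the image of $C_P(h)$ in $P/Y=\F_q$ therefore lies in $\F_pt'$, and so $|C_P(h)|\le p|Z|$. Summing $|C_P(g)|/|P|$ over $Z$, $Y\setminus Z$ and $P\setminus Y$ gives
\[
k(P)\le|Z|+\frac{q^2-1}{q}|Z|+\frac{p(q-1)}{q}|Z|<(q+p+1)|Z|.
\]

On the other hand, $C_P(\theta)=Z\times A$ is abelian of order $q|Z|$. By the Glauberman correspondence, $\theta$ fixes $q|Z|$ irreducible characters of $P$. Each has two extensions to $P\rtimes\langle\theta\rangle$, so $k(P\rtimes\langle\theta\rangle)\ge2q|Z|$.
\end{proof}

\begin{Proposition}\label{prop:seed}
For every prime $p$ there is a finite solvable group $G$, with Sylow $p$-subgroup $P$, such that $O_{p'}(G)=1$ and $k(G)>\ell(G)\,k(P)$.
\end{Proposition}

\begin{proof}
It is enough to find a solvable group $X$ with $O_{p'}(X)=1$, and a normal subgroup $N$ of $p$-power index with Sylow $p$-subgroup $P_0$, such that
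\begin{equation}\label{eq:seed}
k(N)/k(P_0)>\ell(X).
\end{equation}
Indeed, by Lemma~\ref{lem:module} we may then take $G=V^j\rtimes X$ with $j$ large. Here $O_{p'}(G)=1$ because it embeds in $O_{p'}(X)$.

Suppose that $p=2$. Let $U_i$ be a Sylow $2$-subgroup of the symmetric group of degree $2^i$, in its natural action. Take
\[
X=\GL_2(3)\wr U_5,\qquad N=\SL_2(3)^{32},\qquad P_0=Q_8^{32}.
\]
Since $k(\SL_2(3))=7$ and $k(Q_8)=5$, the left side of \eqref{eq:seed} is $(7/5)^{32}>40000$. The $2$-regular elements of $X$ lie in the base group, and $\GL_2(3)$ has two $2$-regular classes. So $\ell(X)=u_5$, where $u_i$ is the number of $U_i$-orbits on the subsets of $\{1,\dots,2^i\}$. From $U_{i+1}=U_i\wr C_2$ we get $u_{i+1}=u_i(u_i+1)/2$. Thus
\[
(u_0,\dots,u_5)=(2,\,3,\,6,\,21,\,231,\,26796),
\]
and \eqref{eq:seed} holds.

Suppose that $p$ is odd. Let $H$ be the semidirect product in Lemma~\ref{lem:involution} for $q=p^3$, and note that $O_{p'}(H)=1$. Take $X=H\wr C_p$, with $N$ the base group. Then
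\[
\frac{k(N)}{k(P_0)}>2^p\Bigl(1+\frac{p+1}{p^3}\Bigr)^{-p}\ge2^pe^{-4/9}>2^{p-1},
\]
whereas $\ell(X)=\ell(C_2\wr C_p)=2+(2^p-2)/p\le2^{p-1}$.
\end{proof}

A further wreath product magnifies this excess while keeping $k_0$ bounded.

\begin{Proposition}\label{prop:wreath}
Let $G$ be a finite group with Sylow $p$-subgroup $P$, and let $T$ be a $p$-group of order $n$ with $|T:T'|=p^2$. Form the regular wreath products $\Gamma=G\wr T$ and $D=P\wr T$. Then
\begin{enumerate}[\rm(i)]
\item $k(\Gamma)\ge k(G)^n/n$ and $\ell(\Gamma)\le\ell(G)^n$;
\item $k(D)\le n\,k(P)^n$ and $k(D')\le p^2|P:P'|\,n\,k(P)^n$;
\item $k_0(\Gamma)=p^2k_0(G)$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The base group $G^n$ has index $n$ and contains every $p$-regular element of $\Gamma$. Also $D/D'\cong P/P'\times T/T'$. Together with \eqref{eq:gal}, these facts give (i) and (ii).

An irreducible character of $\Gamma$ of $p'$-degree lies over a $T$-stable character of $G^n$ of $p'$-degree, that is, over $\chi^{\otimes n}$ for some $\chi\in\Irr(G)$ of $p'$-degree. Such a character extends to $\Gamma$, with $T$ permuting the tensor factors. The characters above it are the products of one extension with the elements of $\Irr(T)$, and exactly $|T:T'|$ of these have $p'$-degree. This proves (iii).
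\end{proof}

\begin{Remark}
For the inequality $k(B)\le k_0(B)k(D')$ alone, any solvable $G$ with $O_{p'}(G)=1$ and $k(G)>k(P)$ will do. For example, take $p=2$, $G=\SL_2(3)$ and $T$ dihedral of order $64$. Then $\Gamma$ has one $2$-block, $k_0(\Gamma)=16$, and
\[
\frac{k(\Gamma)}{k_0(\Gamma)\,k(D')}\ge\frac{(7/5)^{64}}{2^{20}}>1000.
\]
\end{Remark}

\section{Calculating twisted weights}

In this section $\CF$ is a Parker--Semeraro system on $S$, $\alpha$ is a compatible family, and $E=\Out_\CF(S)$. Thus $|S|=p^6$. For $p\ge5$ we use the following facts from \cite{PS} and \cite[Sections~4 and~5]{KSST}.

\begin{enumerate}[\rm(a)]
\item $S$ has two characteristic maximal subgroups $Q$ and $R$, and $|S:S'|=p^2$. The group $Q$ is extraspecial. The defects of the irreducible characters of $S$, $Q$ and $R$ form the sets $\{4,5,6\}$, $\{3,5\}$ and $\{4,5\}$ respectively. Moreover $k(S)=p^3+2p^2-p-1$ and $k(S')=p^3+p^2-p$.
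\item Up to $\CF$-conjugacy, a centric-radical subgroup is one of the following: $S$, $Q$ or $R$; a subgroup $W\cong C_7^2$ with $\Out_\CF(W)=\SL_2(7)$, when $p=7$; the subgroup $Z_3=Z_3(S)\cong C_5^3$ with $\Out_\CF(Z_3)=\SL_3(5)$, when $p=5$. If $p\ne7$, then both $Q$ and $R$ are centric-radical.
\item $E$ embeds in $C_{p-1}\times C_{p-1}$. If $R$ is radical, then $\SL_2(p)\le\Out_\CF(R)\le\GL_2(p)$. If $Q$ is radical and $p\ge7$, then either $\Out_\CF(Q)\cong\GL_2(p)$, or $p=7$ and $\Out_\CF(Q)\cong C_3\times2.S_7$.
\item Whenever the subgroup concerned is centric-radical, $\w_R(\CF,0,5)=0$, and $\w_W(\CF,0,d)=\w_{Z_3}(\CF,0,d)=0$ for all $d$.
\item If $p=5$, then $\CF$ is the fusion system of one of the groups below, and Tables~1 and~2 of \cite{KSST} give these values.
\[
\begin{array}{c|ccccc}
 &G_2(5)&\mathrm{Ly}&\mathrm{HN}&\Aut(\mathrm{HN})&\mathrm{BM}\\ \hline
|\Out_\CF(Q)|&480&2880&640&1280&7680\\
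|E|&16&16&8&16&16\\
\m(\CF,0)&43&48&45&63&79
\end{array}
\]
\end{enumerate}

We first locate the classes that can be non-zero, by the method used for extraspecial groups in \cite[Section~4]{KLLSa}.

\begin{Proposition}\label{prop:cases}
One of the following holds.
\begin{enumerate}[\rm(I)]
\item $\alpha_P=0$ for every centric-radical subgroup $P$.
\item $p=7$, neither $Q$ nor $R$ is radical, and $S$ is the only centric-radical subgroup at which $\alpha$ is non-zero.
\item $p=5$, and $Q$ is the only centric-radical subgroup at which $\alpha$ is non-zero.
\end{enumerate}
\end{Proposition}

\begin{proof}
We have $H^2(K,\Bbbk^\times)=0$ if $\SL_2(p)\le K\le\GL_2(p)$, by \cite[Lemma~4.3]{KLLSa}, and if $K=\SL_3(5)$, by \cite{Atlas}. The same holds for $K=C_3\times2.S_7$. Indeed, $2.A_7$ is a perfect normal subgroup of $K$ with cyclic quotient. By the Lyndon--Hochschild--Serre spectral sequence, restriction embeds $H^2(K,\Bbbk^\times)$ in the $K$-fixed part of $H^2(2.A_7,\Bbbk^\times)\cong C_3$. This group is inverted by odd permutations.

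Let $p=3$. Then $\CF$ is realised by $G_2(3)$ or $\Aut(G_2(3))$ \cite{PS}. Its proper centric-radical subgroups are the unipotent radicals $Q_1$ and $Q_2$ of the two maximal parabolic subgroups, and $\Out_\CF(Q_i)\cong\GL_2(3)$. So $\alpha_{Q_i}=0$. By Lemma~\ref{lem:link}, $\alpha_S$ vanishes on the torus $E_{Q_1}\cong C_2\times C_2$. Either $E=E_{Q_1}$, or $E$ is dihedral of order $8$. In the latter case restriction to a four-subgroup is injective on $H^2$, again by \cite[Lemma~4.3]{KLLSa}. Hence (I) holds.

Let $p\ge5$. By (b), (c) and the first paragraph, $\alpha$ vanishes at every proper centric-radical subgroup, except possibly at $Q$ when $p=5$. If $R$ is radical, or if $p\geq 7$ and $Q$ is radical, then $\alpha_S=0$ by Lemma~\ref{lem:link}. The result follows from the last sentence of (b).
\end{proof}

\begin{Remark}
Case (II) does occur. Suppose that $p=7$ and that neither $Q$ nor $R$ is radical, and choose any $\alpha_S\in H^2(E,\Bbbk^\times)$. If a centric subgroup $P$ is not conjugate to an essential subgroup, then by Alperin's fusion theorem every morphism out of $P$ extends to $S$. So $\alpha_S$ determines a class $\alpha_P$, as in the proof of Lemma~\ref{lem:link}. Put $\alpha_W=0$ on the conjugates $W$ of essential subgroups. The compatibility conditions involving $W$ hold because every subgroup of $\SL_2(7)$ has trivial Schur multiplier. In particular, the system $\CF_7^1(6)$ of \cite{PS}, for which $E\cong C_6\times C_6$, has five non-zero families of this kind.
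\end{Remark}

\begin{Proposition}\label{prop:twisted}
In cases {\rm(II)} and {\rm(III)} the following hold.
\begin{enumerate}[\rm(i)]
\item $\m(\CF,\alpha)\le\m(\CF,0)$ and $\w(\CF,\alpha)\le\w(\CF,0)$.
\item $\m(\CF,\alpha,d)\ge0$ for all $d$, and $\m(\CF,\alpha,5)>0$.
\item $\m(\CF,\alpha)\le\w(\CF,\alpha)\,k(S)$ and $\m(\CF,\alpha)\le\m(\CF,\alpha,6)\,k(S')$.
\end{enumerate}
\end{Proposition}

\begin{proof}
Consider case (II). Since $E$ is a $7'$-group, (d) gives
\[
\m(\CF,\alpha,d)=\sum_{\chi\in\Irr^d(S)/E}\ell_\alpha(E_\chi).
\]
Parts (i) and (ii) now follow from \eqref{eq:mono} and (a).

Put $l=\ell_\alpha(E)$. For $K\le E$, each simple $\Bbbk_\alpha K$-module occurs in the restriction of a simple $\Bbbk_\alpha E$-module, and such a restriction has at most $|E:K|$ constituents. So $\ell_\alpha(E_\chi)\le|E:E_\chi|\,l$, and summing over orbits gives
\[
\m(\CF,\alpha)\le l\,k(S)=433\,l.
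\]
As $l\le\w(\CF,\alpha)$, this proves the first inequality in (iii).

Since $\alpha_S\ne0$, the semisimple algebra $\Bbbk_\alpha E$ has no module of dimension one. Thus $l\le|E|/4\le9$. The group $E$ has at least three orbits on the non-trivial linear characters of $S$, because the kernel of such a character can be $Q$, $R$ or neither. Therefore $\m(\CF,\alpha,6)\ge l+3\ge4l/3$. Since $k(S')=385$ and $433<\frac43\cdot385$, the second inequality follows.

Now consider case (III). Put $H=\Out_\CF(Q)$, $U=\Out_S(Q)$ and $J=N_H(U)$. Then $|U|=5$ and $|J|=5|E|$. Since $\alpha_S=0$, Lemma~\ref{lem:link} gives $\alpha_Q|_J=0$. Only the terms belonging to $Q$ depend on $\alpha$, so (i) follows from Lemma~\ref{lem:cyclic}. By (e),
\[
\m(\CF,\alpha)\le79<145=k(S')<k(S).
\]
This gives (iii), as $\w(\CF,\alpha)$ and $\m(\CF,\alpha,6)$ are positive integers.

For $d\notin\{3,5\}$ we have $\m(\CF,\alpha,d)=\m(\CF,0,d)$, which is non-negative by \cite[Theorem~1.2]{KSST}. For $d\in\{3,5\}$, the contribution of the chain $(1<U)$ to $\w_Q(\CF,\alpha,d)$ is the same as for the zero family, because $\alpha_Q|_J=0$. When $d=3$ it is zero, since the normal subgroup $U$ of $J$ fixes all four characters in $\Irr^3(Q)$. When $d=5$ it is $-\w_S(\CF,0,5)$, by \cite[Lemma~2.4]{KSST}. Using (a) and (d) we obtain
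\[
\m(\CF,\alpha,d)=\sum_{\mu\in\Irr^d(Q)/H}z_\alpha(H_\mu)\ge0\qquad(d=3,5).
\]
Since $|S:S'|=25$, the group $U$ fixes exactly four non-trivial linear characters of $Q$. By (e), $H$ has $|H:J|\le96$ Sylow $5$-subgroups. As $4\cdot96<5^4-1$, some $\mu\in\Irr^5(Q)$ has a stabiliser of order prime to $5$. For this $\mu$ we have $z_\alpha(H_\mu)=\ell_\alpha(H_\mu)\ge1$, so $\m(\CF,\alpha,5)>0$.
\end{proof}

\section{Proofs of Theorems~\ref{thm:PS}--\ref{thm:MN}}

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
For a $p$-group $P$, let $X(P)=P^{\cl}$ when proving (viii), and $X(P)=\Irr^d(P)$ when proving (ix). By \eqref{eq:k} and the definitions, the invariant in question is
\[
f(\CF,\alpha)=\sum_P\Omega_\alpha(\Out_\CF(P),X(P)).
\]

Let $\sigma=(Q_0<\dots<Q_m)$ be one of the chosen fully normalised chains, and put $\CE=N_\CF(\sigma)$. Since $Q_m$ is normal in $\CE$, it lies in every $\CE$-centric-radical subgroup \cite[Proposition~I.4.5]{AKO}. By Lemma~\ref{lem:rad}, we may compute $f(\CE,\alpha(\sigma))$ from the $\CE$-centric subgroups $P$ with $Q_m\le P\le N_S(\sigma)$. A subgroup in this range is $\CE$-centric if and only if it is $\CF$-centric. One direction is immediate, and the other is \cite[Lemma~3.2]{KLLS}, applied once for each term of $\sigma$. The $\CE$-isomorphisms between such subgroups are the $\CF$-isomorphisms preserving $\sigma$. In particular $\Out_\CE(P)=\Out_\CF(P)_\sigma$.

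Consider the pairs $(\rho,P)$ in which $P$ is $\CF$-centric and $\rho$ is a non-empty chain of non-trivial normal subgroups of $P$. If $\rho$ is $\CF$-conjugate to $\sigma$, then some $\CF$-morphism $N_S(\rho)\to N_S(\sigma)$ takes $\rho$ to $\sigma$. This follows by induction on $m$ from the corresponding property of fully normalised subgroups. So the $\CF$-classes of pairs with $\rho$ conjugate to $\sigma$ correspond bijectively to the $\CE$-classes of the subgroups $P$ above. Summing over $\sigma$ and then collecting terms according to the class of $P$ gives
\[
\sum_\sigma(-1)^{|\sigma|}f(N_\CF(\sigma),\alpha(\sigma))
=\sum_P\sum_\rho(-1)^{|\rho|}\,\Omega_\alpha(\Out_\CF(P)_\rho,X(P)).
\]
Here $\rho$ runs over the $\Out_\CF(P)$-orbits of non-empty chains of non-trivial normal subgroups of $P$.

Adjoining or deleting $P$ as the top term is an equivariant involution on the chains other than $(P)$, and it changes the parity of the length. Only $\rho=(P)$ survives, and the right side equals $f(\CF,\alpha)$.
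\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:PS}]
We apply Proposition~\ref{prop:cases}. In case (I), the integers $\w(\CF,\alpha)$ and $\m(\CF,\alpha,d)$ are those of the zero family, so parts (i)--(vi) hold by \cite[Theorem~1.2]{KSST}. In cases (II) and (III), parts (i) and (ii) follow from that theorem and Proposition~\ref{prop:twisted}(i). Since $S$ has an irreducible character of degree $p$, parts (iii)--(v) follow from Proposition~\ref{prop:twisted}(ii). Part (vi) is Proposition~\ref{prop:twisted}(iii).

For (vii), by \eqref{eq:k} and Lemma~\ref{lem:rad} it suffices to show that
\[
\Omega_\alpha(\Out_\CF(P),\Irr(P))=\Omega_\alpha(\Out_\CF(P),P^{\cl})
\]
for every centric-radical $P$. By the lists in Section~4, Lemma~\ref{lem:dual} applies unless $p=5$ and $P$ is conjugate to $Z_3$. In that case $\alpha_P=0$, and the actions of $\SL_3(5)$ on $\Irr(P)$ and on $P$ differ by the inverse transpose automorphism. So the equality holds there too.

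Parts (viii) and (ix) are given by Theorem~\ref{thm:chains}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MN}]
Let $G$ and $P$ be as in Proposition~\ref{prop:seed}, and put $c=k(G)/(\ell(G)k(P))>1$. For $i\ge3$ let $T_i$ be a $p$-group of maximal class and order $n=p^i$, so that $|T_i:T_i'|=p^2$. Put $G_i=G\wr T_i$ and $D_i=P\wr T_i$. Then $G_i$ is solvable and $O_{p'}(G_i)=1$. Hence $G_i$ has a single $p$-block $B_i$, whose defect group is the Sylow subgroup $D_i$. By Proposition~\ref{prop:wreath}, $k_0(B_i)=p^2k_0(G)$, and
\[
\frac{k(B_i)}{\ell(B_i)\,k(D_i)}\ge\frac{c^n}{n^2},\qquad
\frac{k(B_i)}{k(D_i')}\ge\frac{c^n}{p^2|P:P'|\,n^2}.
\]
Both bounds tend to infinity with $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:false}]
Keep the notation above, and let $\CF_i$ be the fusion system of $G_i$ on $D_i$. The block $B_i$ is principal, so its fusion system is $\CF_i$ and its K\"ulshammer--Puig classes are zero. Blocks of $p$-solvable groups satisfy Alperin's weight conjecture (Okuyama; see also \cite{IN}) and the ordinary weight conjecture (Robinson \cite{Ro00,Ro04}). As explained in \cite[Sections~1 and~2]{KLLS}, it follows that $\w(\CF_i,0)=\ell(B_i)$, that $\kk(\CF_i,0)=k(B_i)$, and that $\m(\CF_i,0,d)$ is the number of irreducible characters of defect $d$ in $B_i$. In particular $\m(\CF_i,0)=k(B_i)$, and $\m(\CF_i,0,a)=k_0(B_i)$ where $p^a=|D_i|$. By Theorem~\ref{thm:MN}, we may take $\CF=\CF_i$ for any large enough $i$.
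\end{proof}

We finish by showing that Conjecture~2.10 of \cite{KLLS} is not rescued by assuming that $\CF$ is exotic, or that $O_p(\CF)=1$.

\begin{Proposition}
Let $\alpha=0$ and consider the $\kk$-form of Conjecture~\ref{conj}{\rm(vi)}.
\begin{enumerate}[\rm(i)]
\item For $p=7$, both inequalities fail for some exotic fusion system.
\item For $p=3$, the second inequality fails for some $\CF$ with $O_3(\CF)=1$.
\end{enumerate}
\end{Proposition}

\begin{proof}
The centric-radical subgroups of a direct product of fusion systems are the products of centric-radical subgroups of the factors \cite[Lemma~3.1]{AOV}. So $\w(-,0)$ is multiplicative on direct products, and therefore so is $\kk(-,0)$. The same is true of $\m(\CF,0,a)=k\bigl((S/S')\rtimes\Out_\CF(S)\bigr)$.

(i) Fix an exotic Parker--Semeraro system $\CE$. By multiplicativity and the preceding proof, $\CF_i\times\CE$ violates both inequalities for large $i$. If it were the fusion system of a finite group $X$, then $\CE$ would be that of $N_X(D_i)/D_i$. So it is exotic.

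(ii) Let $H={}^2F_4(2)'$. A Sylow $3$-subgroup $P$ of $H$ is extraspecial of order $27$ and exponent $3$, so $k(P)=11$. The outer automiser of $P$ is dihedral of order $8$, and there are two further classes of centric-radical subgroups, each with automiser $\GL_2(3)$ \cite{RV}. Thus the fusion system of $H$ has $5+2+2=9$ weights. All elements of order $3$ in $H$ are conjugate, with centraliser $P\rtimes C_4$ \cite{Atlas}, and the fusion system of this centraliser has $4$ weights.

Let $T$ be a $3$-group of maximal class and order $n$, and let $\CF$ be the fusion system of $H\wr T$ on $S=P\wr T$. If $O_3(\CF)\ne1$, then its centre is an abelian strongly closed subgroup meeting $Z(S)$ non-trivially. It therefore contains some $(z,\dots,z)\ne1$, and hence every element of $P^n$ with all entries non-trivial. These elements do not all commute, so $O_3(\CF)=1$.

Suppose that the support $A\subseteq T$ of $x\in P^n$ has trivial stabiliser in $T$. Then the centraliser of $x$ lies in $H^n$, and its fusion system has $4^{|A|}9^{n-|A|}$ weights. The sum of this quantity over all subsets $A$ is $13^n$. Its sum over the subsets fixed by a given element of order $3$ is $(4^3+9^3)^{n/3}<10^n$. Supports in different $T$-orbits give different $\CF$-classes, so
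\[
\kk(\CF,0)\ge(13^n-n\,10^n)/n.
\]
On the other hand, $\m(\CF,0,a)\le|S:S'|=81$ by \cite[Proposition~2.2]{KLLSa}, and $k(S')\le81\,n\,11^n$ by Proposition~\ref{prop:wreath}. The result follows on taking $n$ large.
\end{proof}

\end{document}
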